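# Tight Delay Bounds for Greedy Routing on Tori

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *dynamic greedy routing* on the $d$-dimensional torus of side length $N$. In every step, nodes generate packets with uniformly random destinations. The packets follow dimension-order paths, and every edge forwards one of its waiting packets. The known comparison methods for FIFO queues fail on this network, because it has cycles and its routing is not Markovian. Writing $1-\varepsilon$ for the load, we prove the following results:

- For every $\varepsilon>0$ and *every* greedy protocol, even one that knows all future arrivals, the time that a packet spends waiting has an exponential tail that does not depend on $N$. Its mean is at most $(C/\varepsilon)^{3d+2}$. The same holds on $d$-dimensional arrays.
- For FIFO on the torus, the stationary mean waiting time is at most $C^d\varepsilon^{-1}\log^{3/2}(2/\varepsilon)$, again with an exponential tail.
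- For small $\varepsilon$ and $N\ge\varepsilon^{-3}$, we prove a lower bound of $\Omega(\varepsilon^{-1}\log^{3/2}(1/\varepsilon))$ for FIFO. This matches the upper bound in every fixed dimension.

## 1 Introduction

Dynamic routing is a basic model of communication in parallel machines. Packets are generated continually, each travels along a fixed path, and each edge carries one packet per step. A *protocol* decides which waiting packet is sent, and it is *greedy* if no edge idles while a packet waits for it. The *load* $\rho=1-\varepsilon$ is the largest rate at which packets demand an edge. The *delay* of a packet is the total number of steps it spends waiting.

The classical results for arrays and tori come from two methods. The first is combinatorial and goes back to Leighton [10]. Kahale and Leighton [9] proved exponential delay tails on two-dimensional arrays for a large class of protocols. They also computed the mean delay of the farthest-first protocol on the ring, which is of order $\varepsilon^{-2}$. That computation relies on the particular priority rule.

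The second method compares FIFO with a product-form network. It was introduced by Stamoulis and Tsitsiklis [14] and applied to arrays by Mitzenmacher [12]. In this form it needs a layered network, which excludes rings and tori. Harchol-Balter and Wolfe [8] allowed cycles, but they need Markovian routing. Uniform destinations on a ring are not Markovian, since the chance that a packet leaves depends on how far it has travelled (see Bradley [3, Chapter 1]).

To our knowledge, this has left the delay of FIFO near capacity open on the torus, and even on a single ring. Every greedy protocol is known to be stable there [3], but stability does not tell us how the delay grows with $N$. In this work, we answer the question for FIFO and for all other greedy protocols, in the synchronous model of [3, 9, 10].

**Our Results.** On tori and arrays of any dimension $d$, and at any load $\rho<1$, every greedy protocol has mean delay at most $(C/\varepsilon)^{3d+2}$, with an exponential tail (Theorem 3.5). So although a typical packet crosses $\Theta(dN)$ edges, its total waiting time is bounded independently of $N$. The protocol may be chosen by an adversary who sees all arrivals and destinations in advance.

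For FIFO on the torus, we determine the dependence on the load. For fixed $d$, small $\varepsilon$ and $N\ge\varepsilon^{-3}$, the stationary mean delay is
$$\Theta\big(\varepsilon^{-1}\log^{3/2}(1/\varepsilon)\big)$$
(Theorems 4.4 and 5.2). The upper bound holds for all $N$. Thus on large rings FIFO beats farthest-first by almost a factor of $1/\varepsilon$, but it does not achieve the $1/\varepsilon$ scaling of a single queue.

**Intuition and Techniques.** As in Leighton's wide-channel analysis [10], we compare the process with an ideal schedule in which nobody waits. Our potential counts the packets that are *late* for an edge, meaning that the ideal schedule has sent them across it and the real one has not.

While an edge is busy, this count has drift at most $-\varepsilon$. When its queue is empty, all late packets are upstream, and we move to the previous edge. Tracing backwards in this way gives a monotone staircase in space and time. The traffic entering along all such staircases is controlled by the up-right matching theorem of Shor [13] and Leighton and Shor [11], which is the source of the exponent $3/2$.

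The main difficulty is that on a ring the staircase can wind around many times. We show that the potential contracts by a fixed factor whenever the staircase has covered the length of a longest route. For arbitrary protocols, we get a factor $1-\Omega(\varepsilon)$ from slowly decaying weights. For FIFO we get a constant factor, because the protocol cannot see which late packets are about to leave.

**Further Related Work.** Coffman et al. [5] conjectured that if packets already on a ring have priority over new ones, then the mean queue length per node is $\Theta(1/N)$ at every fixed load. Coffman, Kahale and Leighton [6] proved this for $\rho<1/2$, and Bradley [3] proved an $O(1)$ bound for all $\rho<1$. The conjectured upper bound is a special case of Theorem 3.5. For arrivals of bounded burstiness, all greedy protocols are stable on a ring [1, 15].

Our late count is analogous to the crossing number that Bender, Kuszmaul and Kuszmaul [2] use for linear probing. They bound it by surpluses of monotone paths, and Braverman and Kuszmaul [4] derived from this a $\Theta(x\log^{1.5}x)$ insertion cost at load $1-1/x$. Those analyses restart at periodic rebuilds of the table. A routing network has no such restarts, and our contraction argument takes their place.

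**Organization.** Section 2 defines the process. Section 3 proves the upper bound for all greedy protocols, and Section 4 sharpens it for FIFO. Section 5 proves the lower bound, and Section 6 lists open problems. The discrepancy bounds are in Appendix A.

## 2 Notation and Definitions

Logarithms are natural. The symbols $c,C$ denote positive absolute constants, which may change from line to line.

The nodes are $\{0,\dots,N-1\}^d$, with $N\ge2$. A packet corrects its coordinates in the order $1,\dots,d$. On the *torus*, its offset in each coordinate is taken modulo $N$ in $\{-L',\dots,L\}$, where $L'=N-1-L$. We allow $L=\lfloor N/2\rfloor$ (bidirectional) and $L=N-1$ (unidirectional). The *array* has no wrap-around edges.

> **Greedy Routing Process.** In each step:
>
> - Every node independently generates a Bernoulli($\lambda$) number of packets, with $\lambda<1$, or a Poisson($\lambda$) number. Destinations are independent and uniform.
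> - Every directed edge with a non-empty queue sends one packet, which is available at its next edge in the following step.

The choice of the packet may depend on the entire arrival sequence and on further randomness. Under FIFO, each edge serves packets in order of arrival at that edge, breaking ties uniformly at random.

The load is $\rho=\lambda L(L+1)/(2N)$ on the torus and $\rho=\lambda\lfloor N^2/4\rfloor/N$ on the array. We assume $\varepsilon:=1-\rho>0$. We write $D_k$ for the delay that a packet accumulates in dimensions $1,\dots,k$, so $D_0=0$ and its total delay is $D:=D_d$.

**Initial states.** We generate packets at all integer times and use two conventions. In the *empty start*, packets generated before time $0$ are fictitious and never enter the network. In the *warm start*, they do enter, and edges have unlimited capacity at negative times. In both cases, nobody waits at a negative time.

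**Levels and slots.** A *ring* is a directed cycle along one dimension. We view a directed line of the array as a ring with one unused edge. Fix a ring of dimension $k$ and number its edges in the direction of travel. *Level* $i\in\mathbb Z$ is edge $i\bmod N$, and *slot* $u$ at level $i$ is step $u+i$. A packet $\pi$ that uses level $i$ has three slots there:

- its *ideal slot* $h_i(\pi)$, in which it would be sent if it never waited anywhere;
- its *arrival slot* $r_i(\pi)$, in which it first becomes available;
- its *sending slot* $s_i(\pi)$.

If $\pi$ moves from level $i-1$ to level $i$, then $h_i=h_{i-1}$ and $r_i=s_{i-1}$. At the level where it *starts* on the ring, $r-h=D_{k-1}$. At the level where it *ends*, $s-h=D_k$.

Let $A_i(u,u']$ be the number of packets at level $i$ with ideal slot in $(u,u']$. For a set $R$ of pairs $(i,u)$, let $\mathrm{Start}(R)$ and $\mathrm{End}(R)$ count the packets that start, respectively end, at a level $i$ with an ideal slot $u$ such that $(i,u)\in R$. These three counts include fictitious packets, and they do not depend on the protocol.

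When a ring is fixed, $L$ denotes the largest number of its edges that a packet can use. So it means $L'$ on a negative ring of the torus, and $N-1$ on the array. We ignore rings without traffic. A direct count gives:

- **(R1)** $\mathbb E\,A_i(u-1,u]\le\rho$.
- **(R2)** The means of $\mathrm{Start}(\{(i,u)\})$ and $\mathrm{End}(\{(i,u)\})$ depend only on $i$ and are at most $4/L$.

On the torus, both means in (R2) equal $\mu:=\lambda L/N$. The number of edges that a packet uses on the ring is uniform on $\{1,\dots,L\}$, and the load of the ring is $\mu(L+1)/2$.

**Tagged packets.** To *tag* a packet with a given origin, generation time and destination means to condition on its presence (Bernoulli arrivals) or to add it (Poisson arrivals). With $\tau$ tagged packets, the arrivals can be coupled to the original ones so that they differ in at most $2\tau$ packets.

The expected number of untagged packets with a given property is a sum over origins, times and destinations. Each term is $\lambda N^{-d}$ times the probability that the corresponding packet has the property when it is tagged as well. Fictitious packets have delay $0$.

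**Scales.** For $a\ge3$, we say that $Y$ has *scale* $a$ if
$$\Pr[Y>y]\le e^{-y/a}\qquad\text{for all } y\ge a\log^{3/2}a .$$
Then $Y$ also has every larger scale. Polynomial prefactors can be absorbed:

- **(S)** If $\Pr[Y>y]\le C_0a^3e^{-y/(C_0a)}$ for all integers $y\ge C_0a\log^{3/2}a$, then $Y$ has scale $C_1a$, where $C_1$ depends only on $C_0$.

## 3 Upper Bound on the Delay for Every Greedy Protocol

In this section we bound the delay by induction on the dimension. Section 3.1 relates the late packets to the traffic entering along a staircase, and Section 3.2 bounds this traffic. Section 3.3 derives a tail bound for the number of late packets, and Section 3.4 turns it into a delay bound. Everything here holds for the torus and the array, and for both initial states.

### 3.1 Late Packets and Staircases

Fix a ring. The set of *late* packets at $(i,u)$ and its size are
$$S(i,u):=\{\pi: h_i(\pi)\le u<s_i(\pi)\},\qquad V(i,u):=|S(i,u)|.$$
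We also use a weighted count. A packet that crosses $\ell$ edges of the ring before level $i$ has weight $1-\varepsilon\ell/(4L)\in(1-\varepsilon/4,1]$ at that level. Let $U(i,u)$ be the total weight of $S(i,u)$.

Let $X(i,u)$ be the number of packets in $S(i,u)$ that end at level $i$. Let $J(i,u)$ be the number of packets that start at level $i$ and satisfy $h_i\le u<r_i$. These are still held up in earlier dimensions.

A *staircase* ending at $(n,\sigma)$ is a sequence of slots $\gamma=(\sigma_j\le\dots\le\sigma_n)$ with $\sigma_n=\sigma$ and $n-L\le j\le n$. Its *width* is $M(\gamma):=\sigma-\sigma_j$, and its *inflow* is
$$I(\gamma):=\sum_{i=j+1}^{n}\big(A_i(\sigma_{i-1},\sigma_i]+J(i,\sigma_{i-1})\big).$$
The *excess* at $(n,\sigma)$ is
$$\Xi(n,\sigma):=\sup_\gamma\big(I(\gamma)-(1-\varepsilon/2)M(\gamma)\big)\ge0,$$
where $\gamma$ ranges over all staircases ending at $(n,\sigma)$.

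Call $(i,u)$ *clear* if no packet satisfies $r_i\le u<s_i$. This is always the case when $i+u<0$. The *busy staircase* at $(n,\sigma)$ has $\sigma_n:=\sigma$, and $\sigma_{i-1}$ is the largest $u\le\sigma_i$ such that $(i,u)$ is clear.

**Lemma 3.1.** *Consider the busy staircase at $(n,\sigma)$. For $n-L\le j\le n$ and $M:=\sigma-\sigma_j$,*
$$V(n,\sigma)\le V(j,\sigma_j)+\Xi(n,\sigma)-\frac{\varepsilon M}{2}-\sum_{i=j}^{n-1}X(i,\sigma_i),\tag{1}$$
$$U(n,\sigma)\le U(j,\sigma_j)+\Xi(n,\sigma)-\frac{\varepsilon M}{4}-\frac{\varepsilon}{4L}\sum_{i=j}^{n-1}U(i,\sigma_i).\tag{2}$$

*Proof.* No slot in $(\sigma_{i-1},\sigma_i]$ is clear at level $i$. Since the protocol is greedy, a packet is sent in each of them, and its weight is at least $1-\varepsilon/4$. Hence
$$V(i,\sigma_i)\le V(i,\sigma_{i-1})+A_i(\sigma_{i-1},\sigma_i]-(\sigma_i-\sigma_{i-1}),$$
$$U(i,\sigma_i)\le U(i,\sigma_{i-1})+A_i(\sigma_{i-1},\sigma_i]-(1-\varepsilon/4)(\sigma_i-\sigma_{i-1}).$$

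Now let $u:=\sigma_{i-1}$. As $(i,u)$ is clear, every packet in $S(i,u)$ has $r_i>u$. So $S(i,u)$ consists of the packets counted by $J(i,u)$ and the packets of $S(i-1,u)$ that continue to level $i$. Each packet of $S(i-1,u)$ either ends or loses weight $\varepsilon/(4L)$. Therefore
$$V(i,u)=V(i-1,u)-X(i-1,u)+J(i,u),$$
$$U(i,u)\le\Big(1-\frac{\varepsilon}{4L}\Big)U(i-1,u)+J(i,u).$$
Summing over $i=j+1,\dots,n$ and using $I(\gamma)\le\Xi(n,\sigma)+(1-\varepsilon/2)M$ gives both claims. ∎

### 3.2 Upper Bounding the Excess

The excess on a ring of dimension $k$ depends on the protocol only through the delays in earlier dimensions. We state the induction hypothesis on these delays once.

> **Hypothesis $\mathcal H(k,\tau,a)$.** We have $\tau\le d$ and $a\ge 3d/\varepsilon$. Whenever at most $\tau+1$ packets are tagged, the delay $D_{k-1}$ of each of them has scale $a$.

Whenever we assume this hypothesis, the conclusion refers to a ring of dimension $k$ in the process with at most $\tau$ tagged packets.

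**Lemma 3.2.** *Assume $\mathcal H(k,\tau,a)$. Then every $\Xi(n,\sigma)$ has scale $Ca$.*

*Proof.* Let $y\ge Ca\log^{3/2}a$ for a large constant $C$. We define two likely events and show that together they imply $\Xi(n,\sigma)\le y$.

*The event $\mathcal G_1$.* This is the event that, for all $u\ge0$, every packet starting at a level in $(n-L,n]$ with ideal slot $\sigma-u$ has $D_{k-1}\le(y+\varepsilon u)/32$. By (R2) and the hypothesis, the expected number of violating packets is at most
$$\Big(d+4\sum_{u\ge0}e^{-\varepsilon u/(32a)}\Big)e^{-y/(32a)}\le Ca^2e^{-y/(32a)}.$$

*The event $\mathcal G_2$.* A region in a rectangle of pairs $(i,u)$ is *monotone* if it has the form $\{u\le f(i)\}$ with $f$ non-decreasing. For $m\ge1$, consider three counts on the slots $(\sigma-m,\sigma]$:

- the starts at levels $(n-L,n]$;
- the ends at levels $[n-L,n)$;
- the packets at level $n$.

For each count, take the largest absolute deviation from its untagged mean over all monotone regions. Let $\Phi(m)$ be the sum of these three deviations. The event $\mathcal G_2$ is that $\Phi(m)\le(\varepsilon m+y)/64$ for all $m\ge1$.

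Since $L<N$, a packet contributes at most one point to each rectangle. By (R1) and (R2), each rectangle has total mean at most $4m$. So Lemma A.2 applies to the untagged arrivals, and tagging changes $\Phi(m)$ by at most $6d$. Moreover,
$$C\sqrt m\log^{3/4}(2m)+6d\le(\varepsilon m+y)/128 .$$
For $m\ge C'\varepsilon^{-4}$ with $C'$ large, this holds because the first term is $O(m^{3/4})$. For smaller $m$ we have $\log(2m)=O(\log a)$, and it follows from the AM–GM inequality. The tail bound of Lemma A.2 now gives
$$\Pr[\neg\mathcal G_2]\le\sum_{m\ge1}3e^{-c\varepsilon(\varepsilon m+y)}\le C\varepsilon^{-2}e^{-c\varepsilon y}.$$

*Bounding the inflow.* Assume $\mathcal G_1\cap\mathcal G_2$. Take a staircase $(\sigma_j,\dots,\sigma_n)$ of width $M$, and set $\Delta:=\lceil(y+\varepsilon M)/16\rceil$ and $m:=M+\Delta$.

Passing from one level to the next removes the packets that end and adds those that start. Applying this to each ideal slot in $(\sigma_j,\sigma]$ gives
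$$\sum_{i=j+1}^nA_i(\sigma_{i-1},\sigma_i]=A_n(\sigma_j,\sigma]-\mathrm{Start}(R)+\mathrm{End}(R'),$$
where
$$R:=\{(i,u):j<i\le n,\ \sigma_j<u\le\sigma_{i-1}\},\qquad R':=\{(i,u):j<i<n,\ \sigma_j<u\le\sigma_i\}.$$
Each of the three regions on the right is a difference of two nested monotone regions. By (R1), the left side has untagged mean at most $\rho M$. Hence it is at most $\rho M+2\Phi(m)$.

Next, consider a packet counted by $J(i,\sigma_{i-1})$, and let $v:=\sigma_{i-1}-h_i\ge0$. By $\mathcal G_1$,
$$v<D_{k-1}\le(y+\varepsilon M+\varepsilon v)/32,$$
so $v<\Delta$. All these packets therefore start in the strip $\{(i,u):j<i\le n,\ \sigma_{i-1}-\Delta<u\le\sigma_{i-1}\}$. The strip is again a difference of two nested monotone regions, and its mean is at most $4\Delta$. Altogether,
$$I(\gamma)\le\rho M+4\Delta+4\Phi(m)\le\rho M+\frac{\varepsilon M+y}{3}+5\le(1-\varepsilon/2)M+y .$$
The claim follows from (S). ∎

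### 3.3 Upper Bounding the Number of Late Packets

The next lemma deals with the cycles. If a large potential must have been even larger $L$ levels earlier, then it is unlikely to be large.

**Lemma 3.3 (Contraction).** *Let $W\in\{U,V\}$, $b\ge3/\varepsilon$ and $\theta\in(0,1]$. Suppose that for every $(n,\sigma)$ and $y\ge b\log^{3/2}b$, the following holds with probability at least $1-e^{-y/b}$:*
$$W(n,\sigma)>y\ \Longrightarrow\ W(n-L,\sigma-M)>(1+\theta)y+\varepsilon M/4\ \text{ for some integer }M\ge0 .$$
*Then every $W(n,\sigma)$ has scale $4b/\theta$.*

*Proof.* We show by induction on the time $n+\sigma$ that $\Pr[W(n,\sigma)>y]\le2e^{-y/b}$ for all $y\ge(4b/\theta)\log^{3/2}b$. This implies the lemma.

At negative times, $W=0$. Otherwise, all points $(n-L,\sigma-M)$ have earlier times, so
$$\Pr[W(n,\sigma)>y]\le e^{-y/b}+2e^{-y/b}\,e^{-\theta y/b}\sum_{M\ge0}e^{-\varepsilon M/(4b)} .$$
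The sum is at most $1+4b/\varepsilon\le2b^2$, and $e^{-\theta y/b}\le b^{-4}$. As $b\ge3$, the right side is at most $2e^{-y/b}$. ∎

**Lemma 3.4.** *Assume $\mathcal H(k,\tau,a)$. Then every $U(n,\sigma)$ has scale $Ca/\varepsilon^2$.*

*Proof.* Let $a'=Ca$ be the scale from Lemma 3.2, and set $b:=16a'/\varepsilon$. For $y\ge b\log^{3/2}b$, we have $\Xi(n,\sigma)\le\varepsilon y/16$ with probability at least $1-e^{-y/b}$.

Suppose this holds and $U(n,\sigma)>y$. By (2), $U(j,\sigma_j)\ge y/2$ at every level $j\in[n-L,n]$ of the busy staircase. Applying (2) again with $j=n-L$ gives
$$U(n-L,\sigma-M)>y-\frac{\varepsilon y}{16}+\frac{\varepsilon M}{4}+\frac{\varepsilon y}{8}.$$
So Lemma 3.3 applies with $\theta=\varepsilon/16$. ∎

### 3.4 Completing the Proof of the Upper Bound

It remains to show that a long wait forces a wide busy staircase, which in turn forces many late packets at its lower end.

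**Theorem 3.5 (All Greedy Protocols).** *Consider the torus or the array with any $N$, $d$ and load $1-\varepsilon<1$, under any greedy protocol and either initial state. For a tagged packet with any origin, destination and generation time, and any $z\ge1$,*
$$\Pr\big[D>z\cdot(C/\varepsilon)^{3d+2}\big]\le e^{-z}.$$

*Proof.* Assume $\mathcal H(k,\tau,a)$. We show that with at most $\tau$ tagged packets, $D_k$ has scale $Ca/\varepsilon^3$ for each of them.

Fix a tagged packet $\pi$. If it does not move in dimension $k$, then $D_k=D_{k-1}$. Otherwise, let it use levels $n_0,\dots,n_1$ with ideal slot $h$. Let $y$ be an integer, and suppose that $D_{k-1}\le y$ and $D_k>2y$. Consider the busy staircase at $(n_1,\sigma)$, where $\sigma:=h+2y<s_{n_1}(\pi)$.

No slot in $[r_i(\pi),s_i(\pi))$ is clear at level $i$. So $\sigma_i<s_i(\pi)$ implies $\sigma_{i-1}<r_i(\pi)$, and $r_i(\pi)=s_{i-1}(\pi)$ for $i>n_0$. By downward induction,
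$$\sigma_{n_0-1}<r_{n_0}(\pi)\le h+y .$$
Hence $M:=\sigma-\sigma_{n_0-1}>y$. Since $U\ge0$, inequality (2) gives $U(n_0-1,\sigma-M)\ge\varepsilon M/4-\Xi(n_1,\sigma)$. Therefore
$$\Pr[D_k>2y]\le\Pr[D_{k-1}>y]+\Pr\Big[\Xi(n_1,\sigma)>\frac{\varepsilon y}{8}\Big]+\sum_{M>y}\Pr\Big[U(n_0-1,\sigma-M)>\frac{\varepsilon M}{8}\Big].$$
By Lemmas 3.2 and 3.4 and (S), $D_k$ has scale $Ca/\varepsilon^3$.

Since $D_0=0$, the hypothesis $\mathcal H(1,d,3d/\varepsilon)$ holds. We apply the step above for $k=1,\dots,d$ with $\tau=d-k+1$. This shows that $D$ has scale $a_d=(3d/\varepsilon)(C/\varepsilon^3)^d$. Finally, $a_d\log^{3/2}a_d\le(C'/\varepsilon)^{3d+2}$ for an absolute constant $C'$. ∎

As $\lambda=O(1/N)$, the expected number of packets left waiting per node, averaged over time from the empty start, is $O(1/N)$ for fixed $d$ and $\varepsilon$.

## 4 Upper Bound on the Delay for FIFO

We now consider FIFO on the torus with the warm start. The previous section loses powers of $\varepsilon$ in the contraction and in the passage from late packets to delays. Sections 4.1 and 4.2 remove these two losses, and Section 4.3 passes to the stationary distribution.

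### 4.1 Contraction by a Constant Factor

FIFO does not see how far a packet still has to travel. So late packets end at least as fast as if each did so with probability $1/L$ per level.

**Lemma 4.1.** *Fix a level $i$, slots $u'\le u$ and an integer $1\le g\le L$. Let $Q$ be the set of untagged packets with $h_i\le u'$ and $s_i>u$. Given $Q$, the number of its packets that end at one of the levels $i,\dots,i+g-1$ stochastically dominates $\mathrm{Bin}(|Q|,g/L)$.*

*Proof.* Let $e$ be the edge at level $i$. For each untagged packet that uses $e$, its *residual length* is the number of edges it uses on this ring from $e$ onwards. Condition on the set of packets that use $e$, and on all randomness other than these residual lengths. The residual lengths are then independent. Each is uniform on $\{1,\dots,L-\ell\}$ for some $\ell\ge0$, so it is at most $g$ with probability at least $g/L$.

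Run the process up to and including step $u+i$, and reveal a residual length only when its packet is sent across $e$. This is possible because under FIFO the residual length has no effect before that moment. The revealed information determines $Q$, and no packet of $Q$ has been revealed. Hence their residual lengths are still independent with their original laws. ∎

**Lemma 4.2.** *Assume $\mathcal H(k,\tau,a)$. Under FIFO, every $V(n,\sigma)$ has scale $Ca$.*

*Proof.* Let $y\ge Ca\log^{3/2}a$ for a large constant $C$, and set
$$w:=\lfloor y/16\rfloor,\qquad K:=\lceil32/\varepsilon\rceil,\qquad g:=\lceil L/(8K)\rceil .$$
Split the slots $(\sigma-Kw,\sigma]$ into $K$ *blocks* of length $w$. Split the levels $[n-L,n)$ into at most $8K$ *bands* of $g$ consecutive levels, leaving fewer than $g$ levels over.

For a band with first level $i$ and a block $(u-w,u]$, let $Q$ be the set of untagged packets with $h_i\le u-w$ and $s_i>u$. Call this pair *regular* if both of the following hold:

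1. $A_i(u-w,u]\le2w$.
2. If $|Q|\ge y/4$, then at least $gy/(8L)$ packets of $Q$ end within the band.

By Chernoff bounds and Lemma 4.1, a pair is irregular with probability at most $e^{-cw}+e^{-y/(256K)}$. There are at most $8K^2$ pairs. Combining this with Lemma 3.2, there is $b=Ca$ such that the following holds for all $y\ge b\log^{3/2}b$: with probability at least $1-e^{-y/b}$, all pairs are regular and $\Xi(n,\sigma)\le y/32$.

Assume this event and $V(n,\sigma)>y$. Consider the busy staircase down to level $n-L$, and let $M$ be its width. By (1), $V(i,\sigma_i)\ge y/2$ at all its levels. We claim that
$$\frac{\varepsilon M}{4}+\sum_{i=n-L}^{n-1}X(i,\sigma_i)\ge\frac{y}{16}.\tag{3}$$

**Case 1** [$M\ge Kw$]. Then $\varepsilon M\ge y$, and (3) follows.

**Case 2** [$M<Kw$]. Call a band *straight* if the slots $\sigma_i$ at its levels all lie in one block. If $g=1$, all bands are straight and no level is left over. If $g\ge2$, then $g\le L/(4K)$, and at most $K-1$ bands are not straight. In both cases, the straight bands cover at least $3L/4$ levels.

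Take a straight band with first level $i$ and block $(u-w,u]$. A packet of $S(i,\sigma_i)\setminus Q$ is tagged, or has its ideal slot in the block, or is sent in the block. Hence
$$|Q|\ge y/2-d-2w-w\ge y/4 .$$
So at least $gy/(8L)$ packets of $Q$ end within the band. If such a packet ends at level $i'$, then $h_{i'}\le u-w<\sigma_{i'}\le u<s_{i'}$, so it is counted by $X(i',\sigma_{i'})$. Summing over the straight bands proves (3).

By (1) and (3), $V(n-L,\sigma-M)>y+y/32+\varepsilon M/4$. So Lemma 3.3 applies with $\theta=1/32$. ∎

### 4.2 From Late Packets to Delays

A *stretch* is a set $I$ of $q\le\lceil L/2\rceil$ consecutive levels. Let $T_I(u,u']$ be the number of packets that travel through all of $I$ with ideal slot in $(u,u']$. Its untagged mean per slot is
$$\mu\cdot\frac{(L-q+1)(L-q+2)}{2L}\ \ge\ \frac14\cdot\frac{\mu(L+1)}{2},\tag{4}$$
which is a quarter of the load of the ring. These packets cannot overtake a delayed packet.

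**Lemma 4.3.** *Consider FIFO and a stretch $I$ with last level $n$. Suppose that a packet $\pi$ travels through levels $j,\dots,j'$ of $I$, with $r_j(\pi)\le u$ and $s_{j'}(\pi)\ge u+z$. Then $V(n,u+z)\ge T_I(u,u+z]$.*

*Proof.* A packet $\pi'$ counted by $T_I(u,u+z]$ has $r_j(\pi')>u\ge r_j(\pi)$. So it is sent after $\pi$ at level $j$, and by induction at all levels up to $j'$. Thus $s_n(\pi')\ge s_{j'}(\pi')>u+z\ge h_n(\pi')$, which means that $\pi'\in S(n,u+z)$. ∎

### 4.3 Completing the Proof for FIFO

**Theorem 4.4 (FIFO).** *Consider FIFO on the torus with any $N$, $d$ and load $1-\varepsilon<1$. The process has a unique stationary distribution. In stationarity, for a tagged packet with any origin and destination, and any $z\ge0$,*
$$\Pr\Big[D>\frac{C^d}{\varepsilon}\big(\log^{3/2}(2/\varepsilon)+z\big)\Big]\le e^{-z}.$$

*Proof.* We first prove the bound for the warm start, uniformly in the generation time. For $\rho<1/2$ it follows from Theorem 3.5, so let $\rho\ge1/2$. Every ring with traffic then has load at least $1/6$. Indeed, the load of a negative ring is $\rho$ or $\rho(L-1)/(L+1)$, where $L\ge2$ refers to the positive direction.

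Assume $\mathcal H(k,\tau,a)$. Take a tagged packet that moves in dimension $k$ with ideal slot $h$, and split its levels into at most two stretches. Suppose that $D_{k-1}\le y$ and $D_k>3y$ for an integer $y$. Then either the first stretch satisfies the assumption of Lemma 4.3 with $(u,z)=(h+y,y)$, or the second does with $(u,z)=(h+2y,y)$.

By (4) and a Chernoff bound, for $y\ge Cd$ both counts $T_I(u,u+y]$ exceed $y/48$ with probability at least $1-2e^{-cy}$. Hence
$$\Pr[D_k>3y]\le\Pr[D_{k-1}>y]+2e^{-cy}+2\sup_{n,\sigma}\Pr[V(n,\sigma)>y/48].$$
By Lemma 4.2 and (S), $D_k$ has scale $Ca$. Iterating as in Theorem 3.5 shows that $D$ has scale $3dC^d/\varepsilon$. This gives the stated bound after enlarging $C$.

From time $0$ on, the ordered queues and their packets' destinations form a countable Markov chain. The empty state is reachable from every state and has a self-loop. By the tail bound, the expected number of packets in the network is bounded uniformly in time. Hence the empty state is positive recurrent, and the law of the chain converges in total variation to the unique stationary distribution. The delay of a tagged packet is determined by the state at its generation time and by the later randomness. So the tail bound passes to the limit. ∎

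## 5 Lower Bound on the Delay for FIFO

In this section we consider stationary FIFO on a positive ring of dimension $1$, so packets start with $r=h$. We assume $N\ge\varepsilon^{-3}$ and $\rho\ge1/2$. The term $o(1)$ refers to $\varepsilon\to0$, uniformly in $N$ and $d$. Let
$$\kappa:=\varepsilon^{-1}\log^{3/2}(1/\varepsilon),\qquad H:=\lfloor L/2\rfloor,\qquad m:=\lceil\eta^2\kappa/\varepsilon\rceil,$$
where $\eta>0$ is a small absolute constant. For small $\varepsilon$,
$$\sqrt m\log^{3/4}m\ge\eta\kappa,\qquad\varepsilon m\le2\eta^2\kappa,\qquad\sqrt m=o(\kappa),\qquad\kappa=o(m),\qquad m=o(L).$$

We first find one packet with delay $\Omega(\kappa)$, and then show that the backlog behind it persists.

### 5.1 Finding a Packet with a Large Delay

**Lemma 5.1.** *There is an absolute constant $c_1>0$ such that the following holds for every fixed $\eta\le c_1/4$ and $z:=\lfloor c_1\eta\kappa/20\rfloor$. With probability $1-o(1)$, some packet at some level $i\in[1,H]$ has $h_i\in(0,m]$ and $s_i-h_i>3z$.*

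*Proof.* Let $\Delta:=3z$. For a staircase $\gamma=(\sigma_0,\dots,\sigma_H)$ with $\sigma_0=0$ and $\sigma_H=m$, define
$$Z(\gamma):=\sum_{i=1}^HA_i(\sigma_{i-1},\sigma_i]-\mathrm{End}\big(\{(i,u):1\le i<H,\ \max(0,\sigma_i-\Delta)<u\le\sigma_i\}\big).$$

*A necessary condition.* Suppose that no packet as in the statement exists. Let $V^+$ and $X^+$ be the counts $V$ and $X$ restricted to positive ideal slots. At most one packet is sent per slot, and a late packet stays late at the next level unless it ends. Therefore
$$V^+(H,m)\ge\sum_{i=1}^HA_i(\sigma_{i-1},\sigma_i]-m-\sum_{i=1}^{H-1}X^+(i,\sigma_i).$$
By our assumption, a packet counted by $V^+(i,u)$ with $1\le i\le H$ and $u\le m$ has its ideal slot in $(u-\Delta,u]$. So for every $\gamma$,
$$Z(\gamma)\le m+A_H(m-\Delta,m].\tag{5}$$
We show that with probability $1-o(1)$ some staircase violates (5).

*Reduction to Poisson arrivals.* Condition (5) involves only packets that start at levels in $(-L,H]$ with ideal slots in $(0,m]$. As $m<N$, these pairs correspond to distinct pairs of origin and generation time. There are at most $2Lm$ of them, each with mean $\mu\le2/L$. So the Bernoulli and Poisson models differ on them by at most $2Lm\mu^2=o(1)$ in total variation, and we may assume Poisson arrivals.

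*Choosing the staircase.* Call a packet *long* if it starts at a level in $[1,H]$ with ideal slot in $(0,m]$ and uses more than $H$ edges of the ring. Long packets are independent of all other packets. They form a homogeneous Poisson array on $[1,H]\times(0,m]$ of total mean $\Theta(m)$. Their contribution to $Z(\gamma)$ is the number of them that start in
$$\Gamma(\gamma):=\{(i,u):u>\sigma_{i-1}\}.$$

Place each long packet uniformly in its cell, and condition on their number. By Theorem A.1 and the method of bounded differences, with probability $1-o(1)$ there is a set whose count exceeds its mean by $\Omega(\sqrt m\log^{3/4}m)$ and which is closed under lowering the level and increasing the slot.

Enlarge this set to the union of the cells that it meets, and add the first row. The result has the form $\Gamma(\gamma)$. At most $H+2m$ cells are affected, so the mean grows by only $\mu(H+2m)=O(1)$.

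For a fixed staircase, $\mathbb E Z(\gamma)\ge\rho m-\mu H\Delta\ge\rho m-\Delta$. Our staircase was chosen using only the long packets. Given these, the contribution of all other packets has its usual mean, and its variance is at most $\rho m+\Delta\le2m$. By Chebyshev's inequality, there is an absolute constant $c_1>0$ such that with probability $1-o(1)$,
$$Z(\gamma)\ge\rho m-\Delta+c_1\sqrt m\log^{3/4}m\qquad\text{and}\qquad A_H(m-\Delta,m]\le2\Delta .$$
Then (5) would give $c_1\eta\kappa\le\varepsilon m+3\Delta\le2\eta^2\kappa+9z$. This is false by the choice of $\eta$ and $z$. ∎

### 5.2 Completing the Proof of the Lower Bound

**Theorem 5.2.** *There are absolute constants $c,\varepsilon_0>0$ such that the following holds. Consider stationary FIFO on the torus with any $d$, any $\varepsilon\le\varepsilon_0$ and any $N\ge\varepsilon^{-3}$. Then a tagged packet with a uniformly random destination satisfies*
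$$\mathbb E D\ge c\,\varepsilon^{-1}\log^{3/2}(1/\varepsilon).$$

*Proof.* Let $\eta:=c_1/6000$, and let $z$ be as in Lemma 5.1. Then $2\varepsilon m\le z/64$ for small $\varepsilon$. Cover the levels $(-L,H]$ by three fixed disjoint stretches. With probability $1-o(1)$, the following three statements hold:

1. The packet $\pi$ of Lemma 5.1 exists.
2. For each of the three stretches $I$ and all $u\in(0,2m]$, we have $T_I(u,u+z]\ge z/16$. This follows from (4) and Chernoff bounds.
3. For the last level $n$ of each stretch and all $u\in(0,2m]$, we have $A_n(u,2m]\ge\rho(2m-u)-z/64$. This follows from Kolmogorov's inequality, since $\sqrt m=o(z)$.

Let $h\in(0,m]$ be the ideal slot of $\pi$. The packet starts without delay, and it accumulates a delay of more than $3z$ within at most three of the stretches. Let $t$ be the smallest index such that its delay at its last level in the $t$-th of these stretches is at least $tz$. Then Lemma 4.3 applies to that stretch with $u:=h+(t-1)z$.

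So $V(n,u+z)\ge z/16$ for one of three fixed levels $n$, where $u+z\le2m$. At most one packet is sent per slot, so statement 3 gives
$$V(n,2m)\ge\frac z{16}-2\varepsilon m-\frac z{64}\ge\frac z{32}.$$
By stationarity and symmetry, $\mathbb EV(n,\sigma)$ does not depend on $(n,\sigma)$. Hence $\mathbb EV(n,\sigma)\ge z/100$ for small $\varepsilon$.

Finally, stationarity in time gives
$$\mathbb EV(n,\sigma)=\mathbb E\sum_{\pi:\,h_n(\pi)=\sigma}\big(s_n(\pi)-h_n(\pi)\big).$$
The packets in this sum come from $L$ pairs of origin and generation time, and each term is at most the total delay of its packet. So $\mathbb EV(n,\sigma)\le\lambda L\cdot\mathbb ED\le4\,\mathbb ED$. Thus $\mathbb ED\ge z/400=\Omega(\kappa)$. ∎

## 6 Conclusions

We showed that on tori and arrays, at every load below capacity, every greedy protocol has delay bounded independently of the side length. For FIFO on large tori of fixed dimension, the mean delay is $\Theta(\varepsilon^{-1}\log^{3/2}(1/\varepsilon))$.

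Several questions remain. Our bounds are exponential in $d$, and we expect linear growth for FIFO. We have not determined the order of the FIFO delay when $N$ is small compared with $1/\varepsilon$, nor the optimal exponent of $\varepsilon$ in Theorem 3.5. It would also be interesting to carry the analysis over to the continuous-time model of [8, 12] and to bounded buffers.

## A Tools

### A.1 The Up-Right Matching Theorem

**Theorem A.1 (Shor [13]; Leighton and Shor [11]).** *Place $n\ge2$ independent uniform points in $[0,1]^2$. Let*
$$G_n:=\sup_\Gamma\big(\#\{\text{points in }\Gamma\}-n\cdot\mathrm{area}(\Gamma)\big),$$
*where $\Gamma$ ranges over the sets that are closed under moving up and to the left. Then $\mathbb EG_n=\Theta(\sqrt n\log^{3/4}n)$.*

By reflection, the same holds for the other three corners. Taking complements shows that the largest deficit has the same law as $G_n$.

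The cited papers state the result for the number of unmatched points in a maximum up-right matching between two random samples. By Hall's theorem, that number is the largest difference of the two counts over such sets (see also [4] for this form). By Jensen's inequality and the triangle inequality, its mean lies between $\mathbb EG_n$ and $2\,\mathbb EG_n$.

### A.2 Discrepancy of Monotone Regions

**Lemma A.2.** *Consider random points in a finite rectangle of cells. Suppose that either the cell counts are independent Poisson variables, or the points come from independent sources that each contribute at most one point. Suppose also that the mean of a cell depends only on its row, and that the total mean is at most $4m$, where $m\ge1$. Let $\Phi$ be the largest absolute deviation of the count from its mean over all monotone regions. Then for all $z\ge0$,*
$$\mathbb E\Phi\le C\sqrt m\log^{3/4}(2m)\qquad\text{and}\qquad\Pr[\Phi>\mathbb E\Phi+z]\le e^{-c\min(z^2/m,\,z)} .$$

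*Proof.* In the Poisson case, map the rectangle to the unit square, giving each row a height proportional to its mean. Place each point uniformly in its cell. Given their number $n$, the points are independent and uniform. By Theorem A.1, the conditional mean of $\Phi$ is at most $C\sqrt n\log^{3/4}(n+2)+|n-\mathbb En|$. Averaging over $n$ gives the first bound.

In the other case, let $Y_s$ be the vector of cell counts produced by source $s$. Let $Z_s$ be the sum of the first $P_s$ terms of a sequence of independent copies of $Y_s$ that begins with $Y_s$ itself. Here the $P_s$ are independent Poisson(1) variables. Then $\sum_sZ_s$ has independent Poisson entries with the same means as $\sum_sY_s$, and
$$\mathbb E[Z_s-\mathbb EZ_s\mid Y_s]=(1-1/e)(Y_s-\mathbb EY_s).$$
Since $\Phi$ is a seminorm of the centred count vector, Jensen's inequality bounds $\mathbb E\Phi$ by $e/(e-1)$ times its value in the Poisson case.

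For the tail bound, expose the sources one at a time. Adding a point changes $\Phi$ by at most $1$, so the increments of the Doob martingale are bounded by $2$. The conditional variance of an increment is at most the probability that its source contributes a point, and these probabilities sum to at most $4m$. Freedman's inequality [7] bounds the tail by $\exp(-z^2/(8m+4z/3))$. The Poisson case follows by splitting each cell into many sources and passing to the limit. ∎
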